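\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\floatname{algorithm}{Listing}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{result}{Result}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\mif}{\textsc{mif}}
\newcommand{\sort}{\textsc{sort}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\anc}[2]{#1^{\uparrow #2}}

\title{Finding missing items with a random tape: tight space bounds}
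\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Missing Item Finding, a streaming algorithm reads $\ell$ elements of
$\{1,\ldots,n\}$ and must, after each one, name an element it has not yet
seen. Chakrabarti and Stoeckl studied adversarially robust algorithms for this
problem in the ``random tape'' model, where fresh random bits are free but
remembering them costs space. Their lower and upper bounds differ by a
polynomial factor: at $\ell=\sqrt n$, they are $\Omega(\ell^{1/4})$ and
$O(\ell^{1/3}\log^2\ell)$.

We close this gap. Let $Z=\max_{k\ge1}(\ell^{k+1}/n)^{2/(k(k+1))}$. We prove
that robust random tape algorithms need $\Omega(Z)$ bits of space, for all $n$
and $\ell$. The bound holds for error probability up to
$\min(1/3,c\ell^2/n)$, where $c>0$ is a constant; this threshold is optimal up
to a constant factor, and the earlier bound required error $O(\ell/n)$. We
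also give an algorithm that uses $O(Z)$ bits when $\ell=n^{\Omega(1)}$, which
determines the space complexity in that regime up to a constant factor. At
$\ell=\sqrt n$, it is $\Theta(\ell^{1/3})$ for every error level from
$1/\mathrm{poly}(n)$ to a small constant.
\end{abstract}

\section{Introduction}

A streaming algorithm is \emph{adversarially robust} if it stays correct when
its inputs are chosen by someone who watches its outputs~\cite{BJWY20}. Since
outputs leak random choices, such an algorithm typically needs a supply of
secrets that the adversary has not yet learned. A random oracle provides an
unlimited supply at no cost. An algorithm without an oracle can still toss new
coins as it runs, but each secret it wants to keep competes for memory with
what it knows about the stream.

Chakrabarti and Stoeckl~\cite{CS24} proved that this difference can matter
exponentially. Their example is \textsc{MissingItemFinding}, written
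$\mif(n,\ell)$. The stream consists of $\ell<n$ items
$e_1,\ldots,e_\ell\in[n]$, with repetitions allowed, and the output after
$e_i$ must lie in $[n]\setminus\{e_1,\ldots,e_i\}$. At $\ell=\sqrt n$, a
robust algorithm with an oracle needs only polylogarithmic
space~\cite{Sto23}, while one without needs polynomial space. The exponent of
that polynomial was left undetermined, and the lower bound covered only
polynomially small error probabilities. This leaves a basic question:

\begin{center}
\emph{How much space does it take to find missing items robustly, without a
random oracle?}
\end{center}

We answer it up to a constant factor when $\ell=n^{\Omega(1)}$, and up to
polylogarithmic factors for every $\ell$.

\subsection{Groundwork for Our Results}

We use the model of~\cite{CS24}. For a positive integer $z$, an algorithm
\emph{uses $z$ bits} if it has at most $2^z$ states. There are three forms of
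access to randomness.
\begin{itemize}
\item \emph{Random seed.} The start state is random, and everything afterwards
is deterministic.
\item \emph{Random tape.} The start state is random. On each input, the next
state is drawn, with fresh randomness, from a distribution that depends only
on that input and the current state. The output is a function of the state.
\item \emph{Random oracle.} Transitions and outputs may all depend on one
random string of unlimited length, which is not charged as space.
\end{itemize}
An \emph{adversary} chooses each input as a function of the outputs so far. It
knows the algorithm and has unlimited computing power, but does not see the
state. A \emph{mistake} is an output that has already appeared in the stream.
An algorithm is \emph{robust with error $\delta$} if, against every adversary,
the probability that it ever makes a mistake is at most $\delta$. By
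averaging, this guarantee extends to randomized adversaries.

\subsection{Our Results}

Throughout, $2\le\ell<n$. Our bounds are stated in terms of
\begin{equation}\label{eq:Z}
Z=Z(n,\ell):=\max_{k\in\mathbb N}
   \left(\frac{\ell^{k+1}}{n}\right)^{\frac{2}{k(k+1)}}
\qquad\text{and}\qquad
\delta_0:=\min\left(\frac13,\ \frac{\ell^2}{2^{23}\,n}\right).
\end{equation}
The maximum is attained, and $1<Z\le\ell$. If $\ell\ge n^{2/3}$ then
$Z=\ell^2/n$, and if $n=\ell^t$ for an integer $t\ge2$ then
$Z=\ell^{1/(2t-1)}$.

The main theorem of~\cite{CS24} says that robust random tape algorithms with
error at most $\ell/(2^7n)$ need
\[
\Omega\left(\max_{k\in\mathbb N}
   \left(\frac{\ell^{k+1}}{n}\right)^{\frac{2}{k^2+3k-2}}\right)
\]
bits. The same paper gives an algorithm that uses
$O(Z\log^2\ell+\log\frac1\delta\log\ell)$ bits, and its authors suspected that
this is optimal up to polylogarithmic factors. Our main result confirms their
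suspicion.

\begin{result}[Theorem~\ref{thm:lb}]\label{res:lb}
Every robust random tape algorithm for $\mif(n,\ell)$ with error at most
$\delta_0$ uses $\Omega(Z)$ bits of space.
\end{result}

This improves both the exponent and the range of error probabilities. The new
range is the best possible up to a constant factor, because guessing a fresh
random item at every step has error at most $\ell^2/n$ and takes only
$\ceil{\log n}$ bits. In particular, the exponential separation between tape
and oracle at $\ell=\sqrt n$ now holds at constant error.

We then show that the remaining logarithmic factors can be removed from the
upper bound when $\ell=n^{\Omega(1)}$.

\begin{result}[Theorem~\ref{thm:ub}]\label{res:ub}
There is a robust random tape algorithm for $\mif(n,\ell)$ with error $\delta$
that uses $O\big((\log_\ell n)^3\,(Z+\log^2\frac1\delta)\big)$ bits of space.
\end{result}

Thus, for $\ell=n^{\Omega(1)}$ and $1/\mathrm{poly}(n)\le\delta\le\delta_0$,
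the space complexity is $\Theta(Z)$ (Corollary~\ref{cor:tight}).
Table~\ref{tab:bounds} gives some examples.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\toprule
Stream length & Previous lower bound & Previous upper bound & This paper\\
\midrule
$\ell\ge n^{2/3}$ & $\Omega(\ell^2/n)$ & $O((\ell^2/n)\log n)$
  & $\Theta(\ell^2/n)$\\
$\ell=n^{1/2}$ & $\Omega(\ell^{1/4})$ & $O(\ell^{1/3}\log^2\ell)$
  & $\Theta(\ell^{1/3})$\\
$\ell=n^{1/3}$ & $\Omega(\ell^{3/19})$ & $O(\ell^{1/5}\log^2\ell)$
  & $\Theta(\ell^{1/5})$\\
$\ell=n^{1/4}$ & $\Omega(\ell^{2/17})$ & $O(\ell^{1/7}\log^2\ell)$
  & $\Theta(\ell^{1/7})$\\
\bottomrule
\end{tabular}
\caption{Robust random tape space for $\mif(n,\ell)$ at error $1/n^2$. The
previous bounds in the first row are from~\cite{Sto23}, and the others are
from~\cite{CS24}.}\label{tab:bounds}
\end{table}

\subsection{Related Work}

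The framework of robust streaming is due to Ben-Eliezer, Jayaram, Woodruff and
Yogev~\cite{BJWY20}; see~\cite{WZ26} for a recent survey. Kaplan, Mansour,
Nissim and Stemmer~\cite{KMNS21} showed that robustness can cost exponentially
more space. Chakrabarti, Ghosh and Stoeckl~\cite{CGS22} proved robust lower
bounds for graph coloring through a ``subset avoidance'' problem, whose
central idea we use in Lemma~\ref{lem:small}.

Stoeckl~\cite{Sto23} studied $\mif$ in many models. For robust algorithms with
an oracle, he proved a lower bound of $\Omega(\ell^2/n)$ and matched it up to
polylogarithmic factors. For robust random seed algorithms, the complexity is
$\ell^2/n+\sqrt\ell$ up to such factors~\cite{Sto23,CS24}. Magen~\cite{Mag24}
independently proved the seed lower bound for zero-error algorithms. Both
\cite{CS24} and~\cite{Mag24} note that a random tape and logarithmic space
suffice when $\ell^2/n$ is small compared with the allowed error. We know of
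no improvement to the random tape bounds of~\cite{CS24}, which is the work
closest to ours.

Cohen et al.~\cite{CKM26} recently proved that adaptive data analysis requires
randomness. Their bound limits the total number of random bits used, a
quantity that the random tape model leaves unrestricted.

\section{Technical Overview}

Both results build on~\cite{CS24}. This section explains informally what we
take from that paper and what is new; the proofs do not depend on it.

\subsection{Random Tape Upper Bound
\texorpdfstring{(Result~\ref{res:ub}; Theorem~\ref{thm:ub})}{}}

\paragraph{The earlier algorithm.}
The algorithm of~\cite{CS24}, which extends those of~\cite{Sto23}, walks
through the leaves of a lazily sampled random tree. It discards any subtree
whose secret location the adversary manages to hit. Each level stores about
$Z$ locations, and writing down a location takes $\Theta(\log\ell)$ bits.

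\paragraph{A separate schedule for each bit.}
We keep this plan, but let every bit of a location have its own schedule. Take
a binary tree with $2^h=\Theta(\ell)$ leaves. A \emph{track} is an interval of
heights $(\beta,\alpha]$. It places one random bit on each node of height
$\beta$, and that bit is drawn when the walk enters the node's ancestor of
height $\alpha$. The output at a leaf is its index together with one bit from
each track. So a track doubles the universe size and costs $2^{\alpha-\beta}$
bits of memory. In return, it halves the adversary's chance of hitting a
future leaf whose common ancestor with the current leaf has height in
$(\beta,\alpha]$.

Let $q\approx\log Z$. We cut each of the ranges $(i,h]$ into as few intervals
of length at most $q$ as possible, and use all but the lowest as tracks.
Cutting greedily would make most tracks cost $2^q$ each, and there are
logarithmically many. Cutting \emph{evenly} produces the same number of
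tracks, but their costs now form a few geometric series, with sum $O(2^q)$
when $h/q=O(1)$.

\subsection{Random Tape Lower Bound
\texorpdfstring{(Result~\ref{res:lb}; Theorem~\ref{thm:lb})}{}}

\paragraph{The earlier adversary.}
We borrow two ideas from~\cite{CS24}. First, after a $z$-bit algorithm reads a
random set of density $p$, only $O(z/p)$ items are \emph{safe}, meaning
unlikely to be in that set given the state. Second, without an oracle the safe
set has a $z$-bit description, so the adversary can learn it from $O(z)$
unexpected outputs, as in the halving algorithm~\cite{Lit88}. The adversary
of~\cite{CS24} splits the stream into $O(z)$ phases, waits for a phase in
which it has little to learn, and recurses inside it. The recursive attack
therefore has only $\ell/z$ inputs with which to cover the entire safe set.
This loses a factor of $z$ at each level of the recursion.

\paragraph{Attacking all levels at once.}
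Our adversary never narrows its attention to one phase. For each level $j$ it
holds a private random set $X_j$ of density $p_j$ and a growing \emph{target}
$U_j$, with $U_1=[n]$. Whenever $U_j$ grows, it sends the new part of
$X_j\cap U_j$; we call this a \emph{feed}. The target $U_{j+1}$ is its running
estimate of the items that are safe with respect to $X_j$.

If level $j$ has $N_j$ feeds, then its safe items number $O(zN_j/p_j)$ in
total, and they are described by $O(zN_j)$ hidden bits. Ignoring constants,
this gives
\[
N_{j+1}\approx zN_j\approx z^j,\qquad |U_{j+1}|\approx z^j/p_j .
\]
Each level may use about $\ell$ inputs, so we can afford $p_1\approx\ell/n$
and $p_{j+1}\approx p_j\ell/z^j$. The algorithm runs out of safe outputs once
$p_{k+1}\approx\ell^{k+1}/(nz^{k(k+1)/2})$ reaches $1$. This happens for some
$k$ exactly when $z\le Z$.

\paragraph{Making this rigorous.}
There are three difficulties. First, the adversary pays for the union of all
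its estimates, which for the halving algorithm can be far larger than any one
estimate. We instead add an item to the target when its \emph{posterior}
probability of being safe reaches $1/4$, so the expected size of the union is
at most four times that of the safe set. Second, the adversary's reactions can
remind the algorithm of things it has forgotten. We account for this by
conditioning on all states reached between the adversary's operations, and
showing that only level-$j$ feeds reveal anything about $X_j$. Third, one
unsafe output may cause a mistake with probability only about $\ell/n$, and
these events can be correlated. To reach error $\ell^2/n$, we define safety
for groups of items.

\section{Preliminaries}

\paragraph{Notation.}
Logarithms are to base $2$. We write $[n]=\{1,\ldots,n\}$ and
$(a,b]=\{a+1,\ldots,b\}$, and $\sort(S)$ lists a set $S$ in increasing order.
Entropy and mutual information, in bits, are denoted by $\Ent(\cdot)$ and
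$I(\cdot\,;\cdot)$.

\subsection{Useful Lemmas}

The first lemma is a standard form of the Donsker--Varadhan
inequality~\cite{DV83}. Short proofs of both lemmas are in
Appendix~\ref{app:useful}.

\begin{lemma}\label{lem:dv}
Let $X,Y$ be random variables with finite ranges, and let $X'$ be a copy of
$X$ that is independent of $Y$. For every real-valued function $f$,
\[
I(X;Y)\ \ge\ \EE f(X,Y)-\EE_Y\log\EE_{X'}2^{f(X',Y)} .
\]
\end{lemma}

\begin{lemma}[from~\cite{CS24}]\label{lem:trivial}
A random tape algorithm for $\mif(n,\ell)$ with at most $\ell$ states makes a
mistake with probability $1$ on some stream.
\end{lemma}

We use the following theorem only for the second part of
Corollary~\ref{cor:tight}.

\begin{theorem}[Random tape upper bound, from~\cite{CS24}]\label{thm:cs-ub}
Let $d=\max\big(2,\min\big(\ceil{\log\ell},
\big\lfloor 2\frac{\log(n/4)}{\log(16\ell)}\big\rfloor\big)\big)$. There is a
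robust random tape algorithm for $\mif(n,\ell)$ with error $\delta$ and space
\[
O\left(\ceil{\frac{(4\ell)^{2/(d-1)}}{(n/4)^{2/(d(d-1))}}}\log^2\ell
 +\min\Big(\ell,\log\frac1\delta\Big)\log\ell\right).
\]
\end{theorem}

Taking $k=d-1$ in~\eqref{eq:Z} shows that the fraction above is at most $64Z$.

\section{The Random Tape Lower Bound}\label{sec:lb}

Fix a random tape algorithm $\cA$ for $\mif(n,\ell)$ that uses
$z\le2^{-19}Z$ bits. We construct an adversary against which $\cA$ makes a
mistake with probability greater than $\delta_0$. By Lemma~\ref{lem:trivial},
we may assume that $\ell<2^z$.

\subsection{Setup and the Adversary}

\paragraph{Parameters.}
Set
\begin{equation}\label{eq:p}
L=\frac{\ell}{32},\qquad b=256z,\qquad p_1=\frac Ln,\qquad
p_{j+1}=p_j\,\frac{L}{(2b)^j},\qquad
\eta=\min\Big(3,\frac{\ell^2}{2^{19}n}\Big).
\end{equation}
The number of levels, $k$, is the least positive integer with $p_{k+1}\ge1$.
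For $j\in[k]$, define
\[
m_j=\ceil{L/(2b)^j},\qquad g_j=\ceil{\eta/p_j},\qquad
\pi_j=1-(1-p_j)^{g_j}.
\]
Thus $\pi_j$ is the probability that a random set of density $p_j$ meets a
fixed set of $g_j$ items. We check the following facts in
Appendix~\ref{app:lb}.

\begin{lemma}\label{lem:lb-params}
The integer $k$ exists, $L>1$, and for every $j\in[k]$,
\[
p_j<1,\qquad m_jb^j\le 2L/2^j,\qquad g_j\le zm_j,\qquad
\pi_j\ge\max\big(1-e^{-\eta},\ p_jg_j/5\big).
\]
\end{lemma}

\paragraph{Configurations.}
In the analysis, we let the adversary overshoot the stream length; items after
the $\ell$th are counted but not delivered. After $t\ge1$ items, the
\emph{configuration} is the pair (state of $\cA$, $t$) if $t\le\ell$, and a
special symbol $\bot$ otherwise. There are at most $\ell2^z+1\le2^{2z}$
configurations. Let $P_\tau(\sigma,\sigma')$ be the probability that the input
sequence $\tau$ takes configuration $\sigma$ to $\sigma'$. Because $\cA$ is a
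random tape algorithm, this probability is unaffected by whatever happened
before $\sigma$ was reached.

\paragraph{The game.}
Listing~\ref{alg:game} describes a game in which the adversary plays against
$\cA$, while a referee watches the configurations and decides when to stop.
The referee exists only for the analysis, and will be removed in
Lemma~\ref{lem:mistake}.

The game has three kinds of \emph{operations}: sending the initial item, a
feed, and an echo. A feed counts as an operation even if it sends nothing. We
keep track of two histories.
\begin{itemize}
\item The \emph{record} lists the configuration at the end of each operation
so far. We write $\Pi$ for the record of the complete game.
\item The \emph{view} lists the items echoed so far.
\end{itemize}
To condition on a record or a view is to condition on the event that it is a
prefix of the complete one.

\begin{algorithm}[ht]
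\caption{The game between the adversary and $\cA$}\label{alg:game}
\begin{algorithmic}[1]
\State draw $X_1,\ldots,X_k\subseteq[n]$, putting each item in $X_j$ with
probability $p_j$, all independently
\State $U_j\gets\varnothing$ and $H_j\gets\varnothing$ for all $j\in[k]$
\Comment{targets and safe sets}
\State \textbf{send} the item $1$ \Comment{so that $\cA$ has made an output}
\State \Call{Feed}{$1,[n]$}
\Loop \Comment{each iteration is a \emph{round}}
  \State \emph{Referee:} if the configuration is $\bot$, stop with
  \textsc{timeout}
  \State $y\gets$ the current output of $\cA$
  \State $j\gets\max\{i:y\in U_i\}$
  \Comment{$y$ has \emph{level} $j$; it is \emph{risky} if $y\notin H_j$}
  \State \emph{Referee:} if $y$ has already been echoed, stop with
  \textsc{repeat}
  \State \emph{Referee:} if $y$ is the $g_j$th risky level-$j$ output since
  the last level-$j$ feed, stop with \textsc{risk}\label{ln:risk}
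  \State \textbf{send} $y$ \Comment{a level-$j$ \emph{echo}}
  \If{$j<k$ and the number of level-$j$ echoes so far is a multiple of $m_j$}
    \State $D\gets\{i\in[n]\setminus U_{j+1}:
      \Pr[i\in H_j\mid\text{view}]\ge\frac14\}$\label{ln:update}
    \State \Call{Feed}{$j+1,D$}
  \EndIf
\EndLoop
\Statex
\Procedure{Feed}{$j,D$} \Comment{a level-$j$ \emph{feed}}
  \State $U_j\gets U_j\cup D$, and \textbf{send} $\sort(X_j\cap D)$
  \State \emph{Referee:} while some $B\subseteq[n]\setminus H_j$ has $|B|=g_j$
  and $\Pr[X_j\cap B\ne\varnothing\mid\text{record}]\le\pi_j/2$, add the
  lexicographically first such \emph{group} $B$ to $H_j$\label{ln:safe}
\EndProcedure
\end{algorithmic}
\end{algorithm}

The probabilities on lines~\ref{ln:update} and~\ref{ln:safe} are taken in the
game itself, over the sets $X_j$ and the coins of $\cA$. On
line~\ref{ln:update}, $H_j$ means the current value of that set; on
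line~\ref{ln:safe}, the record includes the feed just made. Each probability
concerns only the game up to that point, so the game is well defined by
induction on rounds. The echoed items are distinct, so there are at most $n+1$
rounds.

The same induction shows what the two histories determine. The record so far
determines the view, all sets $U_j$ and $H_j$, whether the game stops, and
otherwise the next operation (the item to echo, or the pair $(j,D)$ to feed).
The view determines the levels of the echoed items and the pairs $(j,D)$ fed
so far.

Let $N_j$ be the total number of level-$j$ feeds, so that $N_1=1$. Let $U_j^*$
and $H_j^*$ be the final values of $U_j$ and $H_j$. No level-$j$ output
precedes the first level-$j$ feed, so line~\ref{ln:risk} ensures that
\begin{equation}\label{eq:risky}
\text{the number of risky level-$j$ outputs is at most }g_jN_j .
\end{equation}

The next lemma is the rectangle property of private-coin protocols (see, e.g.,
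\cite{BJKS04}), applied as though each $X_j$ belonged to a different player.
This is where we rely on the absence of an oracle.

\begin{lemma}\label{lem:rect}
The conditional distribution of $X_j$ given a record depends only on the list
of triples $(\sigma,D,\sigma')$ of its level-$j$ feeds, where $\sigma$ and
$\sigma'$ are the configurations before and after $\textsc{Feed}(j,D)$.
Consequently, this list determines the current value of $H_j$, and
\[
I(X_j;\Pi)\le2z\,\EE N_j .
\]
\end{lemma}

\begin{proof}
Fix a record $\rho$ of positive probability; this fixes the sequence of
operations. Given $X_1=x_1,\ldots,X_k=x_k$, the probability of $\rho$ is a
product with one factor per operation. The factors for the initial item and
the echoes do not involve $x_1,\ldots,x_k$. A level-$i$ feed with triple
$(\sigma,D,\sigma')$ contributes $P_{\sort(x_i\cap D)}(\sigma,\sigma')$. Since
the sets $X_i$ are independent, Bayes' rule gives
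\[
\Pr[X_j=x\mid\rho]\ \propto\ \Pr[X_j=x]
 \prod_{(\sigma,D,\sigma')}P_{\sort(x\cap D)}(\sigma,\sigma'),
\]
where the product is over the level-$j$ feeds. This proves the first claim.
The claim about $H_j$ follows from line~\ref{ln:safe}.

Write $\Pi=(\sigma_1,\sigma_2,\ldots)$, padded with blanks after the game
stops. By the chain rule,
$I(X_j;\Pi)=\sum_tI(X_j;\sigma_t\mid\sigma_{<t})$. The prefix $\sigma_{<t}$
determines whether operation $t$ is a level-$j$ feed. If it is not, then
$\sigma_t$ leaves the conditional distribution of $X_j$ unchanged and
contributes nothing. If it is, then $\sigma_t$ contributes at most $2z$ bits.
Summing over $t$ gives the bound.
\end{proof}

\subsection{The Induction Step}

We now bound the cost of level $j+1$ in terms of $\EE N_j$. The first lemma
controls the size of its target, and the second its number of feeds.

\begin{lemma}\label{lem:small}
For $j\in[k]$, we have $\EE|H_j^*|\le50z\,\EE N_j/p_j$. If $j<k$, then also
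$\EE|U_{j+1}^*|\le4\,\EE|H_j^*|$.
\end{lemma}

\begin{proof}
Let $B_1,\ldots,B_M$ be the groups added to $H_j$, in order. They are
disjoint, and they and $M$ are determined by $\Pi$. Let $J(x,\Pi)$ be the
number of these groups that a set $x$ meets. The records at which the $a$th
group is added describe disjoint events whose union is $\{M\ge a\}$. Summing
the condition on line~\ref{ln:safe} over these records gives
\[
\Pr[M\ge a\text{ and }X_j\cap B_a\ne\varnothing]\le\frac{\pi_j}2\Pr[M\ge a].
\]
Hence $\EE J(X_j,\Pi)\le\frac{\pi_j}2\EE M$. In contrast, an independent copy
$X'$ of $X_j$ meets the groups independently, each with probability $\pi_j$,
so $\EE_{X'}2^{-J(X',\Pi)}=(1-\pi_j/2)^M\le e^{-\pi_jM/2}$. By
Lemma~\ref{lem:dv} with $f=-J$, and then Lemma~\ref{lem:lb-params},
\[
I(X_j;\Pi)\ \ge\ \frac{\log e-1}{2}\,\pi_j\,\EE M
\ \ge\ \frac{\pi_j}5\,\EE M
\ \ge\ \frac{p_jg_j}{25}\,\EE M
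\ =\ \frac{p_j}{25}\,\EE|H_j^*| .
\]
Together with Lemma~\ref{lem:rect}, this proves the first claim.

Now fix an item $i$. The views at which $i$ enters $U_{j+1}$ describe disjoint
events. Given any one of them, $i\in H_j$ with probability at least $1/4$.
Since $H_j$ only grows, $\Pr[i\in H_j^*]\ge\frac14\Pr[i\in U_{j+1}^*]$.
Summing over $i$ proves the second claim.
\end{proof}

\begin{lemma}[Induction lemma]\label{lem:induction}
For $j<k$, we have $\EE N_{j+1}\le(10z+4)\,\EE N_j+2$.
\end{lemma}

\begin{proof}
Let $S$ be the list of pairs $(\sigma,\sigma')$ of configurations before and
after each level-$j$ feed in the complete game. This list has a prefix-free
encoding with $(4z+1)N_j+1$ bits, so
\begin{equation}\label{eq:entropy}
\Ent(S)\le(4z+1)\,\EE N_j+1 .
\end{equation}
We show that the view gains information about $S$ in proportion to the number
of level-$(j+1)$ feeds.

\medskip\noindent\emph{Batches.}
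Split the level-$j$ echoes into consecutive \emph{batches} of $m_j$ items.
Completing batch $r$ triggers an execution of line~\ref{ln:update}, which we
call \emph{update $r$}. There are $N_{j+1}$ such updates. If update $r$
occurs, let $Y_r$ be the set of $m_j$ items in batch $r$, and let $V_r$ and
$H^{(r)}$ be the view and the value of $H_j$ at that update. Otherwise, let
$Y_r=H^{(r)}=\varnothing$, and let $V_r$ be the final view followed by an end
marker. In both cases, $V_r$ determines $Y_r$ and $V_1,\ldots,V_{r-1}$. For
$r\ge2$, put
\[
F_r=|Y_r\cap H^{(r-1)}|\,/\,m_j\ \in[0,1].
\]

\medskip\noindent\emph{The information in one batch.}
We claim that, for $r\ge2$,
\begin{equation}\label{eq:gain}
I(S;V_r\mid V_{r-1})\ \ge\ \EE F_r-\tfrac12\Pr[N_{j+1}\ge r].
\end{equation}
We prove this conditioned on each value $v$ of $V_{r-1}$. If $v$ has an end
marker, the right side is zero and there is nothing to prove. Otherwise, $v$
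determines how many level-$j$ feeds preceded update $r-1$, and their sets $D$.
By Lemma~\ref{lem:rect}, there is then a function $\Psi_v$ with
$H^{(r-1)}=\Psi_v(S)$.

Every $y\in Y_r$ had level $j$ at a time after update $r-1$, so it was outside
$U_{j+1}$ after that update. By line~\ref{ln:update}, each such item satisfies
$\Pr_{S'}[y\in\Psi_v(S')]<1/4$, where $S'$ is an independent sample from the
distribution of $S$ given $V_{r-1}=v$. Define
$f(S,V_r)=|Y_r\cap\Psi_v(S)|/m_j$, which equals $F_r$. Since $2^x\le1+x$ on
$[0,1]$, we have $\EE_{S'}2^{f(S',V_r)}\le5/4$ if update $r$ occurs. If it
does not occur, this expectation is $1$. As $\log(5/4)<1/2$,
Lemma~\ref{lem:dv} gives~\eqref{eq:gain}.

\medskip\noindent\emph{Summing over batches.}
The \emph{window} of a completed batch $r$ is the period between updates $r-1$
and $r$; for $r=1$, it starts at the beginning of the game. Windows are
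disjoint, so at most $N_j$ of them contain a level-$j$ feed, and the first
window is one of these. Throughout any other window, $H_j=H^{(r-1)}$, so
$1-F_r$ is the fraction of risky items in the batch. By~\eqref{eq:risky} and
$g_j\le zm_j$, every run of the game satisfies
\[
\sum_{r\ge2}F_r\ \ge\ N_{j+1}-N_j-\frac{g_jN_j}{m_j}
\ \ge\ N_{j+1}-(z+1)N_j .
\]
Summing~\eqref{eq:gain} and using the chain rule,
\[
\Ent(S)\ \ge\ \sum_{r\ge2}I(S;V_r\mid V_{r-1})
\ \ge\ \tfrac12\,\EE N_{j+1}-(z+1)\,\EE N_j .
\]
Comparing this with~\eqref{eq:entropy} proves the lemma.
\end{proof}

\subsection{Calculating the Lower Bound}

\begin{lemma}\label{lem:timeout}
The game stops with \textsc{timeout} with probability less than $1/4$.
\end{lemma}

\begin{proof}
Since $N_1=1$ and $10z+6\le b$, Lemma~\ref{lem:induction} gives
$\EE N_j\le b^{j-1}$ for all $j\in[k]$. By Lemma~\ref{lem:small}, both
$\EE|H_j^*|$ and (for $j<k$) $\EE|U_{j+1}^*|$ are then at most $b^j/p_j$. We
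now count the items sent.

The level-$j$ feeds send $|X_j\cap U_j^*|$ items in all. The game does not
consult whether $i\in X_j$ until $i$ has entered $U_j$, so the events
$i\in U_j^*$ and $i\in X_j$ are independent. The expected number of these
items is therefore $p_j\,\EE|U_j^*|$. This equals $L$ at level $1$, and it is
at most $p_{j+1}b^j/p_j=L/2^j$ at level $j+1$. So all feeds together send at
most $2L$ items in expectation.

For $j<k$, there are at most $m_j(N_{j+1}+1)$ level-$j$ echoes. The
expectation of this is at most $2m_jb^j\le4L/2^j$. The items echoed at level
$k$ are distinct, and each is risky or lies in $H_k^*$. By~\eqref{eq:risky},
their expected number is at most
\[
\frac{b^k}{p_k}+g_kb^{k-1}\ \le\ \frac{L}{2^kp_{k+1}}+m_kb^k
\ \le\ \frac{3L}{2^k},
\]
where we used $p_{k+1}\ge1$. So there are at most $4L$ echoes in expectation.

Including the initial item, the expected number of items sent is at most
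$1+6L\le7L<\ell/4$. A timeout requires more than $\ell$ items, so Markov's
inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:mistake}
Against some adversary, $\cA$ makes a mistake with probability greater than
$\frac38(1-e^{-\eta})$.
\end{lemma}

\begin{proof}
Condition on a complete record that does not end in \textsc{timeout}. Then at
most $\ell$ items were sent. If the record ends in \textsc{repeat}, then $\cA$
has certainly made a mistake.

Suppose it ends in \textsc{risk} at level $j$, and let $B$ be the set of risky
level-$j$ outputs since the last level-$j$ feed. These outputs are distinct,
so $|B|=g_j$. Neither $H_j$ nor, by Lemma~\ref{lem:rect}, the conditional
distribution of $X_j$ has changed since that feed. The set $B$ is disjoint
from $H_j$, and the loop on line~\ref{ln:safe} had terminated, so
\[
\Pr[X_j\cap B\ne\varnothing\mid\Pi]\ >\ \pi_j/2\ \ge\ \tfrac12(1-e^{-\eta}).
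\]
Each $y\in B$ belonged to $U_j$ when it was read, and by then all of
$X_j\cap U_j$ had been sent. Hence $X_j\cap B\ne\varnothing$ implies a
mistake. By Lemma~\ref{lem:timeout}, with probability greater than
$\frac38(1-e^{-\eta})$ the game contains a mistake and sends at most $\ell$
items.

It remains to remove the referee. The set $D$ on line~\ref{ln:update} is a
fixed function of the view, which can be tabulated from the description of
$\cA$. Set $D=\varnothing$ for views that have probability zero in the game.
The real adversary follows Listing~\ref{alg:game} using this table, omits the
referee's lines, and halts after exactly $\ell$ items. It needs only its own
sets $X_j$ and the outputs of $\cA$. With the same random choices, its run
agrees with the game until the game stops or $\ell$ items have been sent. It
therefore causes every mistake counted above.
\end{proof}

If $\eta=3$, then $\frac38(1-e^{-\eta})>\frac13$. Otherwise
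$\eta=2^{-19}\ell^2/n<3$, and $1-e^{-\eta}\ge\eta/(1+\eta)\ge\eta/4$ gives
$\frac38(1-e^{-\eta})>\eta/16=2^{-23}\ell^2/n$. In both cases the error of
$\cA$ exceeds $\delta_0$. We have proved the following.

\begin{theorem}\label{thm:lb}
Let $2\le\ell<n$. Every adversarially robust random tape algorithm for
$\mif(n,\ell)$ with error at most $\min(1/3,\,2^{-23}\ell^2/n)$ uses more than
\[
2^{-19}\,\max_{k\in\mathbb N}
 \left(\frac{\ell^{k+1}}{n}\right)^{\frac{2}{k(k+1)}}
\]
bits of space. \qed
\end{theorem}

\subsection{Remarks on the Lower Bound}

An algorithm that outputs a fresh uniform item after every input has error at
most $\sum_{i=1}^{\ell}i/n\le\ell^2/n$. So for
$n^{\Omega(1)}\le\ell\le\sqrt n/2$, the space complexity drops from polynomial
to logarithmic as $\delta$ crosses a constant-factor window around $\ell^2/n$.
We have not tried to optimize the constants.

The proof cannot apply to random oracle algorithms, and it fails at
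Lemma~\ref{lem:rect}. With an oracle, the safe sets would depend on the oracle
string as well as on $S$, and no bound like~\eqref{eq:entropy} would hold.

\section{The Random Tape Upper Bound}\label{sec:ub}

Fix $\delta\in(0,1)$. Let $h$ be the least integer with $2^h\ge16\ell$, and
let $q$ be the least even integer with
\[
2^q\ \ge\ \max\big(2^{10}Z,\ 4\log^2(1/\delta)\big).
\]
If $q\ge h$, we simply store which items of $[\ell+1]$ have appeared. This
takes at most $2^q$ bits and never errs. From now on, assume that $q<h$, and
put $K=\ceil{h/q}\ge2$.

\paragraph{Tracks.}
For each $i\in\{0,\ldots,h-1\}$, partition $(i,h]$ into $\ceil{(h-i)/q}$
intervals whose lengths differ by at most one. Call the lowest interval,
$(i,t_i]$, a \emph{base}, and call the others \emph{tracks}. Intervals coming
from different values of $i$ are regarded as distinct. Let $T$ be the set of
tracks, and write track $a$ as $(\beta_a,\alpha_a]$. For $s\in[h]$, define
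\[
T_s=\{a\in T:\beta_a<s\le\alpha_a\},\qquad
\mu_s=\min\big(\{|T_s|\}\cup\{\beta_a:a\in T_s\}\big).
\]
Finally, let $\Phi$ be the sum of $2^{\text{length}}$ over all bases and
tracks. The following estimates are proved in Appendix~\ref{app:ub}.

\begin{lemma}\label{lem:ub-params}
These parameters satisfy:
\begin{enumerate}
\item[(a)] $2^{h+|T|}\le n$ and $K\le2\log_\ell n$;
\item[(b)] $\beta_a\le h-q/2$ for all $a\in T$, and
$\mu_s\le\min(s-1,\,h-q/2)$ for all $s\in[h]$;
\item[(c)] $\Phi\le4K^32^q$;
\item[(d)] $\sum_{s=1}^h2^{s-\mu_s}\le2\Phi$.
\end{enumerate}
\end{lemma}

\paragraph{The random tree.}
Take a complete binary tree whose leaves, at height $0$, are numbered
$0,\ldots,2^h-1$ from left to right. Write $\anc us$ for the ancestor of leaf
$u$ at height $s$. For each track $a$, put an independent uniform bit on every
node of height $\beta_a$, and let $\xi_a(u)$ be this bit at
$\anc u{\beta_a}$. The \emph{label} of $u$ is
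\[
\lambda(u)=\big(u,(\xi_a(u))_{a\in T}\big).
\]
By Lemma~\ref{lem:ub-params}(a), we can identify the pairs $(u,w)$, where $u$
is a leaf and $w\in\{0,1\}^T$, with distinct elements of $[n]$. The algorithm
ignores all other inputs.

Listing~\ref{alg:ub} presents the algorithm as though the whole tree were in
memory. Lemma~\ref{lem:space} shows how to run it in small space.

\begin{algorithm}[ht]
\caption{A robust algorithm for $\mif(n,\ell)$}\label{alg:ub}
\begin{algorithmic}[1]
\Statex \textbf{Initialization:}
\State all leaves are alive; the \emph{cursor} $c$ always denotes the leftmost
living leaf
\Statex
\Statex \textbf{Update}$((u,w))$\textbf{:}
\If{$u=c$}
  \State kill the leaf $c$; if no living leaf remains, \textbf{fail}
\ElsIf{$u>c$}
  \State $s\gets$ the height of the lowest common ancestor of $u$ and $c$
  \If{$w_a=\xi_a(u)$ for all $a\in T_s$}\label{ln:test}
    \State kill every leaf under $\anc u{\mu_s}$\label{ln:kill}
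  \EndIf
\EndIf
\Statex
\Statex \textbf{Output:}
\State \textbf{return} $\lambda(c)$ \Comment{after a failure, return any item}
\end{algorithmic}
\end{algorithm}

Since $\mu_s<s$, line~\ref{ln:kill} kills only leaves to the right of the
cursor. Once $\lambda(u)$ has been an input, the leaf $u$ is dead. Therefore
the algorithm makes no mistake unless it fails.

To bound the failure probability, fix a deterministic adversary. Let $\cF_c$
denote the bits on all nodes whose leftmost leaf is at most $c$; these are
exactly the bits in $\lambda(0),\ldots,\lambda(c)$. We first show that the
adversary learns nothing about the other bits, even from seeing which leaves
are skipped.

\begin{lemma}\label{lem:past}
For every leaf $c$, the bits $\cF_c$ determine the list of inputs that arrive
while the cursor is at most $c$, along with the cursor position at each
arrival.
\end{lemma}

\begin{proof}
We use induction on $c$, taking the list for $c=-1$ to be empty. If the list
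for $c-1$ has $\ell$ entries, we are done. Otherwise, after those inputs the
cursor is at least $c$, and it equals $c$ exactly when none of them killed
$c$. An input $(u,w)$ on that list can kill $c$ only on line~\ref{ln:kill},
and only if $\anc u{\mu_s}=\anc c{\mu_s}$. In that case $\xi_a(u)=\xi_a(c)$
for every $a\in T_s$, because $\beta_a\ge\mu_s$. So $\cF_c$ determines the
outcome of its test, and hence whether the cursor visits $c$.

If the cursor does visit $c$, then all outputs so far are labels of known
leaves that are at most $c$. The output then stays $\lambda(c)$ until an input
with $u=c$ arrives. Thus $\cF_c$ determines the adversary's inputs during this
visit.
\end{proof}

\begin{lemma}\label{lem:error}
Listing~\ref{alg:ub} fails with probability at most $\delta$.
\end{lemma}

\begin{proof}
Call the subtrees of height $h-q/2$ \emph{segments}. There are $R=2^{q/2}$ of
them, numbered from left to right, and each has $G=2^{h-q/2}$ leaves. By
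Lemma~\ref{lem:ub-params}(b), every node that carries a bit lies within a
segment. Let $\cE_v$ denote the bits in segments $1,\ldots,v$.

An input $(u,w)$ that arrives with the cursor at $c\le u$ is \emph{aimed at}
the segment containing $u$. By Lemma~\ref{lem:ub-params}(b), it can kill
leaves only in that segment. Define its \emph{damage} to be $1$ if $u=c$, to
be $2^{\mu_s}$ if it passes the test on line~\ref{ln:test}, and to be $0$
otherwise. The damage bounds the number of leaves it kills. Call a segment
\emph{unlucky} if the first $\floor{G/8}$ inputs aimed at it (or all of them,
if there are fewer) have total damage at least $G$. By Lemma~\ref{lem:past},
$\cE_v$ determines whether segment $v$ is unlucky.

We claim that
\begin{equation}\label{eq:unlucky}
\Pr[\text{segment $v$ is unlucky}\mid\cE_{v-1}]\le1/8 .
\end{equation}
Consider the event that the $t$th input aimed at $v$ exists, equals $(u,w)$,
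and arrives with the cursor at $c$. By Lemma~\ref{lem:past}, this event is
determined by $\cF_c$. If $u=c$, the damage is $1$. If $u>c$, the $|T_s|$
tested bits sit on ancestors of $u$ of height less than $s$. Those nodes lie
entirely to the right of $c$ and inside segment $v$, so their bits belong to
neither $\cF_c$ nor $\cE_{v-1}$. Given the event and $\cE_{v-1}$, the expected
damage is therefore $2^{\mu_s-|T_s|}\le1$. Summing over $t\le\floor{G/8}$ and
applying Markov's inequality proves~\eqref{eq:unlucky}.

If the algorithm fails, every segment has suffered damage at least $G$. Each
segment that is not unlucky must then have had more than $G/8$ inputs aimed at
it. There are at most $8\ell/G\le R/2$ such segments, since $RG\ge16\ell$. So
at least $R/2$ segments are unlucky. By~\eqref{eq:unlucky} and a union bound
over sets of $R/2$ segments, this has probability at most
\[
\binom{R}{R/2}8^{-R/2}\ \le\ 2^{-R/2}\ \le\ \delta . \qedhere
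\]
\end{proof}

\begin{lemma}\label{lem:space}
Listing~\ref{alg:ub} can be implemented by a random tape algorithm that uses
$O(K^32^q)$ bits.
\end{lemma}

\begin{proof}
Besides the cursor $c$ and a failure flag, we store:
\begin{itemize}
\item for each track $a$, its $2^{\alpha_a-\beta_a}$ bits under
$\anc c{\alpha_a}$;
\item for each $s\in[h]$, a table with one mark bit for each of the
$2^{s-\mu_s}$ nodes of height $\mu_s$ under $\anc cs$.
\end{itemize}
The stored bits determine $\lambda(c)$. They also suffice for
line~\ref{ln:test}, because $u$ lies under $\anc cs$ and $s\le\alpha_a$ for
$a\in T_s$. Line~\ref{ln:kill} is carried out by marking $\anc u{\mu_s}$ in
table $s$. We maintain the invariant that a leaf to the right of $c$ is dead
exactly when it lies under a marked node.

When $c$ is killed, we move the cursor to the next leaf that lies under no
marked node. Then, for each $s$ such that $\anc cs$ has changed, we clear
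table $s$ and draw fresh bits for all tracks with $\alpha_a=s$. The cleared
marks concern only leaves to the left of the new cursor, so the invariant is
preserved. The cursor never returns to a subtree, and a bit of track $a$ is
read only while it lies under $\anc c{\alpha_a}$. Hence drawing the bits
lazily does not change the distribution of the run.

By Lemma~\ref{lem:ub-params}(d), the space used is at most $h+1+3\Phi$. There
are $h$ bases, so $h\le\Phi$, and Lemma~\ref{lem:ub-params}(c) completes the
proof.
\end{proof}

Since $2^q=O(Z+\log^2(1/\delta))$ and $K\le2\log_\ell n$,
Lemmas~\ref{lem:error} and~\ref{lem:space} give our upper bound.

\begin{theorem}\label{thm:ub}
For $2\le\ell<n$ and $\delta\in(0,1)$, there is an adversarially robust random
tape algorithm for $\mif(n,\ell)$ with error $\delta$ that uses
\[
O\left(\Big(\frac{\log n}{\log\ell}\Big)^3
 \Big(Z(n,\ell)+\log^2\frac1\delta\Big)\right)
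\]
bits of space. \qed
\end{theorem}

\begin{corollary}\label{cor:tight}
Fix constants $\varepsilon,C>0$, and let $n^{-C}\le\delta\le\delta_0$. If
$\ell\ge n^\varepsilon$, the space complexity of $\mif(n,\ell)$ for robust
random tape algorithms with error $\delta$ is $\Theta(Z)$. For arbitrary
$\ell$, it is $\Omega(Z)$ and $O(Z\log^2\ell+\log n\log\ell)$.
\end{corollary}

\begin{proof}
The lower bounds are Theorem~\ref{thm:lb}. If $\ell\ge n^\varepsilon$, then
taking $k=\ceil{1/\varepsilon}$ in~\eqref{eq:Z} gives
$Z\ge\ell^{2/(k(k+1))}=n^{\Omega(1)}$. So $\log^2(1/\delta)=O(Z)$, and
Theorem~\ref{thm:ub} gives space $O(Z)$. The last bound follows from
Theorem~\ref{thm:cs-ub}.
\end{proof}

\begin{remark}
For $\ell\ge n^{2/3}$, our algorithm meets the $\Omega(\ell^2/n)$ random
oracle lower bound of~\cite{Sto23}, so in that range an oracle saves at most a
constant factor. For $\ell=n^{o(1)}$, the exact polylogarithmic factors remain
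open.
\end{remark}

\begin{thebibliography}{KMNS21}

\bibitem[BJKS04]{BJKS04}
Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar.
An information statistics approach to data stream and communication
complexity. \emph{J. Comput. Syst. Sci.}, 68(4), 2004.

\bibitem[BJWY20]{BJWY20}
O.~Ben-Eliezer, R.~Jayaram, D.~P. Woodruff, and E.~Yogev.
A framework for adversarially robust streaming algorithms.
In \emph{PODS}, 2020.

\bibitem[CGS22]{CGS22}
A.~Chakrabarti, P.~Ghosh, and M.~Stoeckl.
Adversarially robust coloring for graph streams.
In \emph{ITCS}, 2022. arXiv:2109.11130.

\bibitem[CKM$^+$26]{CKM26}
E.~Cohen, H.~Kaplan, Y.~Mansour, S.~Sapir, U.~Stemmer, and E.~Tsfadia.
Is randomness necessary for adaptive data analysis?
arXiv:2607.07085, 2026.

\bibitem[CS24]{CS24}
A.~Chakrabarti and M.~Stoeckl.
Finding missing items requires strong forms of randomness.
In \emph{CCC}, 2024. arXiv:2310.03634.

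\bibitem[DV83]{DV83}
M.~D. Donsker and S.~R.~S. Varadhan.
Asymptotic evaluation of certain Markov process expectations for large time,
IV. \emph{Comm. Pure Appl. Math.}, 36(2), 1983.

\bibitem[KMNS21]{KMNS21}
H.~Kaplan, Y.~Mansour, K.~Nissim, and U.~Stemmer.
Separating adaptive streaming from oblivious streaming using the bounded
storage model. In \emph{CRYPTO}, 2021.

\bibitem[Lit88]{Lit88}
N.~Littlestone.
Learning quickly when irrelevant attributes abound: A new linear-threshold
algorithm. \emph{Machine Learning}, 2(4), 1988.

\bibitem[Mag24]{Mag24}
R.~Magen. Are we still missing an item? arXiv:2401.06547, 2024.

\bibitem[Sto23]{Sto23}
M.~Stoeckl. Streaming algorithms for the missing item finding problem.
In \emph{SODA}, 2023. Full version: arXiv:2211.05170.

\bibitem[WZ26]{WZ26}
D.~P. Woodruff and S.~Zhou.
The adversarial robustness of sketching and streaming algorithms.
arXiv:2607.14432, 2026.

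\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Proofs of Useful Lemmas}\label{app:useful}

\begin{proof}[Proof of Lemma~\ref{lem:dv}]
Write $P(x)=\Pr[X=x]$ and $P(x\mid y)=\Pr[X=x\mid Y=y]$. Let
$W(y)=\EE\,2^{f(X',y)}$, so that $Q(x\mid y)=P(x)2^{f(x,y)}/W(y)$ is a
probability distribution for each $y$. Relative entropy is nonnegative, so
\[
0\ \le\ \EE\log\frac{P(X\mid Y)}{Q(X\mid Y)}
\ =\ I(X;Y)-\EE f(X,Y)+\EE\log W(Y). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:trivial}]
The algorithm has at most $\ell$ possible outputs. On a stream containing all
of them, its last output is a mistake.
\end{proof}

\subsection{Mechanical Proofs for
\texorpdfstring{Section~\ref{sec:lb}}{the Lower Bound}}\label{app:lb}

\begin{proof}[Proof of Lemma~\ref{lem:lb-params}]
Let $j$ attain the maximum in~\eqref{eq:Z}, so that
$\ell^{j+1}/n=Z^{j(j+1)/2}$. Unrolling~\eqref{eq:p} and using
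$2b=512z\le Z/32^2$ gives
\[
p_{j+1}=\frac{L^{j+1}}{n\,(2b)^{j(j+1)/2}}
\ \ge\ 32^{-(j+1)}\cdot32^{j(j+1)}\ \ge\ 1 .
\]
So $k$ exists. Since $p_1<1$ and $k$ is minimal, $p_1,\ldots,p_k<1$. In
particular $p_{k+1}>p_k$, which means that $L>(2b)^k>1$. For every $j\in[k]$
we thus have $L/(2b)^j>1$. This gives both $p_{j+1}>p_j$ and
$m_j\le2L/(2b)^j$.

Next, $zp_2=L^2/(512n)=2^{-19}\ell^2/n\ge\eta$. Hence
$\eta/p_1\le zL/(2b)\le zm_1$, and for $2\le j\le k$ we have
$\eta/p_j\le z\le zm_j$. As $zm_j$ is an integer, $g_j\le zm_j$.

Finally, $\eta\le p_jg_j\le\eta+p_j\le4$ and $\pi_j\ge1-e^{-p_jg_j}$. Both
lower bounds on $\pi_j$ follow, the second because
$1-e^{-x}\ge x/(1+x)\ge x/5$ for $x\in[0,4]$.
\end{proof}

\subsection{Mechanical Proofs for
\texorpdfstring{Section~\ref{sec:ub}}{the Upper Bound}}\label{app:ub}

\begin{proof}[Proof of Lemma~\ref{lem:ub-params}]
Write $r=h-i\in[h]$ for the length of a range $(i,h]$, and
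$\kappa=\ceil{r/q}$ for its number of intervals.

\medskip\noindent(a)
The range contributes $\kappa-1=|\{j\ge1:jq<r\}|$ tracks. Summing over $r$
gives $|T|=\sum_{j=1}^{K-1}(h-jq)$, so
\[
h+|T|=Kh-qK(K-1)/2 .
\]
Using $2^h\le32\ell$, $2^q\ge32^2Z$ and $K\ge2$, we obtain
\[
2^{h+|T|}\ \le\ \frac{(32\ell)^K}{32^{K(K-1)}Z^{K(K-1)/2}}
\ \le\ \frac{\ell^K}{Z^{K(K-1)/2}}\ \le\ n,
\]
where the last step takes $k=K-1$ in~\eqref{eq:Z}. Also $(K-1)q<h$, so
$\log n\ge h+|T|\ge Kh/2\ge(K\log\ell)/2$.

\medskip\noindent(b)
A range that contributes a track has $\kappa\ge2$, so
$r>(\kappa-1)q\ge\kappa q/2$. Since $q$ is even, each of its intervals has
length at least $\floor{r/\kappa}\ge q/2$. Hence $\beta_a\le h-q/2$. If $T_s$
is empty, then $\mu_s=0$. Otherwise, any $a\in T_s$ gives
$\mu_s\le\beta_a\le\min(s-1,\,h-q/2)$.

\medskip\noindent(c)
Each interval has length at most $r/\kappa+1$, and $r\le\kappa q$. Group the
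ranges by $\kappa$, and use $1-2^{-x}\ge x/2$ for $x\in[0,1]$:
\[
\Phi\ \le\ \sum_{\kappa=1}^K\kappa\sum_{r=1}^{\kappa q}2^{r/\kappa+1}
\ \le\ \sum_{\kappa=1}^K\frac{\kappa\,2^{q+1}}{1-2^{-1/\kappa}}
\ \le\ \sum_{\kappa=1}^K4\kappa^22^q\ \le\ 4K^32^q .
\]

\medskip\noindent(d)
We assign to each $s\in[h]$ a base or track $(\beta,\alpha]$ with
$\beta\le\mu_s$ and $s\le\alpha$. If $\mu_s=\beta_a$ for some $a\in T_s$, we
assign $a$. Otherwise $\mu_s=|T_s|$. Let $i$ be the least index with
$t_i\ge s$; it exists because $t_{h-1}=h$. For each $i'<i$, the height $s$
lies above the base of $(i',h]$, and hence in one of its tracks. So
$|T_s|\ge i$, and we assign the base $(i,t_i]$.

The values of $s$ assigned to one interval $(\beta,\alpha]$ contribute at most
$\sum_{s\le\alpha}2^{s-\beta}\le2\cdot2^{\alpha-\beta}$ to
$\sum_s2^{s-\mu_s}$. Summing over all bases and tracks gives $2\Phi$.
\end{proof}

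\end{document}
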